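\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\vol}{\,{\rm dvol}}
\newcommand{\geu}{g_{euc}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf An exact penalty for the Willmore functional\\[1mm]
under fixed conformal class}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:}
We give a short proof of a theorem of Kuwert and Sch\"atzle:
the Willmore energy has a smooth minimizer among the conformal
immersions of a closed Riemann surface into $\R^n$, provided its
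infimum is small enough. The proof works for all $n\ge3$ and all
infima below $8\pi$. We show that the conformal constraint can be
replaced by a Lipschitz penalty. This one inequality gives the
Lagrange multiplier and the regularity, and isothermic surfaces
need no separate treatment.
\end{quote}

\section{Introduction}

Let $\Sigma$ be a closed Riemann surface of genus $p\ge1$, and let
$n\ge3$. An immersion $f:\Sigma\to\R^n$ with induced metric
$g=f^*\geu$, second fundamental form $A$ and mean curvature vector
$H=g^{ij}A_{ij}$ has Willmore energy
\[
  \W(f)=\frac14\int_\Sigma|H|^2\vol_g .
\]
For smooth $f$ the first variation is, see \cite[\S2]{KS02},
\begin{equation}\label{firstvar}
  \delta\W_f(V)=\frac12\int_\Sigma
  \langle\Delta_gH+Q(A^0)H,V\rangle\vol_g .
\end{equation}
Here $\Delta_g$ acts in the normal bundle, $A^0$ is the tracefree
part of $A$, and
$Q(A^0)H=g^{ik}g^{jl}A^0_{ij}\langle A^0_{kl},H\rangle$.

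Kuwert and Sch\"atzle \cite{KS} minimized $\W$ among conformal
immersions of $\Sigma$. They assumed that $n=3,4$ and that the
infimum lies below a constant $\W_{n,p}\le8\pi$, which comes from
their compactness theorem \cite{KS12}. Kuwert and Li \cite{KL} and
Rivi\`ere \cite{R14} then obtained weak minimizers below $8\pi$ in
every codimension. We prove the theorem in this larger range. The
statement is known, and our contribution is the proof.

\medskip\noindent
{\bf Corollary \ref{main}}
{\it Suppose that some smooth conformal immersion $\Sigma\to\R^n$
has Willmore energy less than $8\pi$. Then $\W$ attains its infimum
over the smooth conformal immersions $\Sigma\to\R^n$. Every
minimizer satisfies
\begin{equation}\label{EL}
  \Delta_gH+Q(A^0)H=g^{ik}g^{jl}A^0_{ij}\,q_{kl}
\end{equation}
for a smooth symmetric $2$-tensor $q$ which is transverse and
traceless with respect to $g$.}
\medskip

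Compactness provides a limit in $W^{2,2}$, and the problem is to
show that this limit is smooth and solves (\ref{EL}). The main
obstacle is that the map $\tau$, which sends an immersion to its
Teichm\"uller class, fails to be a submersion at isothermic
surfaces. In \cite{KS} the authors show that $\tau$ loses at most one
in rank, correct the conformal class separately in the regular and
in the degenerate case, and estimate the conformal factors of the
corrected surfaces. Rivi\`ere \cite{R15} treats the degenerate case
through the second derivatives of the period matrix, for $p\le2$ or
non-hyperelliptic $\Sigma$, and obtains smoothness from the theory
based on conservation laws, see \cite{BR}. For constrained critical
points see also \cite{Sch}.

We never examine the rank of $\tau$. Take coordinates in
Teichm\"uller space in which $\Sigma$ is the origin, and let $\M(0)$
be the infimum in question. We prove that
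\begin{equation}\label{intropen}
  \M(0)\le\W(h)+\Lambda|\tau(h)|
\end{equation}
for all immersions $h$, conformal or not, near a given weak
conformal immersion. The reason is that every nonzero linear
combination of the components of $\tau$ has a Hessian of infinite
negative index (\S\ref{second}). For large $\Lambda$ the right hand
side of (\ref{intropen}) therefore cannot have a local minimum
where $\tau\ne0$ (\S\ref{penalty}). Using (\ref{intropen}) with a
local replacement of the limit gives decay of its second
derivatives (\S\ref{decay}). Differentiating (\ref{intropen}) gives
the multiplier, and linear estimates for the Laplacian then give
smoothness (\S\ref{euler}).

Apart from standard analysis, we use two outside results: the
compactness theorem, which is an outside input in \cite{KS} as well,
and the Ahlfors--Bers description of Teichm\"uller space. No result
of \cite{KS} and no regularity theorem for Willmore surfaces is used.

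Several ideas are borrowed. That small normal bumps give second
variations of $\tau$ of either sign was observed in
\cite[Proposition 4.2]{KS}, in curvature line coordinates of an
isothermic surface. The comparison in \S\ref{decay} is Simon's
\cite{Si}, in the parametric form of \cite[\S6]{KS}. Exact penalties
are classical in optimization, see \cite{Bu}, and the use of the
index of the Hessian at degenerate constraints goes back to
Agrachev, Sarychev and Arutyunov, see \cite{Ar}. What we add is the
inequality (\ref{intropen}) and the reduction of the theorem to it.

\section{Direct method}\label{direct}

Fix a conformal metric $g_0$ of constant curvature on $\Sigma$. For
$K\ge1$ let $\I_K$ be the set of $h\in W^{2,2}(\Sigma,\R^n)$ with
\[
  K^{-1}g_0\le h^*\geu\le Kg_0\quad\mbox{a.e.},\qquad
  \|h\|_{W^{2,2}}\le K .
\]
A {\it weak immersion} is an element of some $\I_K$. In a chart we
have $H=(g^{ij}\partial_{ij}h)^\perp$, so that
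\begin{equation}\label{integrand}
  \tfrac14|H|^2\vol_g=P(Dh)(D^2h,D^2h)\,dx ,
\end{equation}
where $P$ is a nonnegative quadratic form depending smoothly on the
injective matrix $Dh$. Hence $\W$ is bounded on $\I_K$ and
continuous there for strong $W^{2,2}$ convergence.

A weak immersion $f$ is {\it conformal} if $g_{ij}=e^{2u}\delta_{ij}$
in holomorphic charts. Then
$\langle\Delta f,\partial_jf\rangle
=\partial_ig_{ij}-\frac12\partial_jg_{ii}=0$, and thus
\begin{equation}\label{laplace}
  \Delta f=e^{2u}H,\qquad e^{2u}=\tfrac12|Df|^2 .
\end{equation}

The metric of any weak immersion $h$ is a positive multiple of
$|dz+\mu_h\,d\bar z|^2$. With $\langle\cdot,\cdot\rangle$ extended
complex bilinearly, its Beltrami coefficient is
\begin{equation}\label{beltrami}
  \mu_h=\frac{a}{b+\sqrt{b^2-|a|^2}},\qquad
  a=\langle h_{\bar z},h_{\bar z}\rangle,\quad b=\tfrac14|Dh|^2 .
\end{equation}
This is a smooth function of $Dh$. It vanishes where $h$ is
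conformal, and $\|\mu_h\|_\infty\le k(K)<1$ on $\I_K$.

Let $\mathcal B$ be the open unit ball in the space of $L^\infty$
Beltrami differentials on $\Sigma$, and put $d=\max(1,3p-3)$. The
next lemma collects classical facts. It is derived in
Appendix \ref{appA}.

\begin{lemma}\label{teich}
Teichm\"uller space can be identified with an open subset of $\C^d$
in such a way that the projection $\Phi:\mathcal B\to\C^d$ is
holomorphic, $\Phi(0)=0$, and the following holds.
\begin{itemize}
\item[(i)] $D\Phi(0)\nu=\big(\int_\Sigma q_j\nu\big)_{j=1,\dots,d}$
for a basis $q_1,\dots,q_d$ of the holomorphic quadratic
differentials.
\item[(ii)] On each set $\{\|\mu\|_\infty\le k\}$, $k<1$, the map
$\Phi$ is continuous for $L^1$ convergence, and
$|\Phi(\mu)|\le C_k\|\mu\|_{L^1}$.
\end{itemize}
\end{lemma}

By Cauchy's estimates, each derivative of $\Phi$ is bounded on the
sets in (ii). Applied to $t\mapsto\Phi(t\nu)$ on the circle
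$|t|=1/(2\|\nu\|_\infty)$, they also give
\begin{equation}\label{hess}
  |D^2\Phi(0)(\nu,\nu)|\le C\|\nu\|_\infty\|\nu\|_{L^1}.
\end{equation}
We put $\tau(h)=\Phi(\mu_h)$ and, for $\xi\in\C^d$,
\[
  \M(\xi)=\inf\{\W(h)\mid h:\Sigma\to\R^n
  \mbox{ smooth immersion},\ \tau(h)=\xi\}.
\]
A smooth immersion has $\tau(h)=0$ exactly when it becomes conformal
after composition with a diffeomorphism homotopic to the identity.
So $\M(0)$ is the infimum of $\W$ over smooth conformal immersions.

\begin{proposition}\label{limit}
If $\M(0)<8\pi$, there is a weak conformal immersion $f$ with
$\W(f)\le\M(0)$.
\end{proposition}

\begin{proof}
We use the compactness theorem \cite[Proposition 4.1]{KL}: if $f_m$
are conformal immersions of $\Sigma$ with $\sup\W(f_m)<8\pi$, then,
after composition with M\"obius transformations, a subsequence
converges weakly in $W^{2,2}_{loc}(\Sigma\setminus S)$ to a weak
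conformal immersion $f$ of $\Sigma$, where $S$ is finite. These
transformations do not change the energy.

Apply this to a minimizing sequence and write
$f_m^*\geu=e^{2u_m}g_0$, $f^*\geu=e^{2u}g_0$. By (\ref{laplace}) the
functions $Y_m=e^{-u_m}\Delta_{g_0}f_m$ satisfy
$\|Y_m\|_{L^2}^2=4\W(f_m)$, so a subsequence has a weak limit $Y$ in
$L^2$. By Rellich's theorem $e^{u_m}\to e^u$ in
$L^2_{loc}(\Sigma\setminus S)$. Hence $\Delta_{g_0}f=e^uY$, and
$4\W(f)=\|Y\|_{L^2}^2\le4\M(0)$.
\end{proof}

\noindent{\bf Remark:} In the range $n=3,4$, $\M(0)<\W_{n,p}$ one
can use \cite[Theorem 4.1]{KS12} instead, as is done in \cite{KS}.
It gives $\|u_m\|_\infty\le C$ after M\"obius transformations. By
(\ref{laplace}), translates of the $f_m$ then lie in a fixed $\I_K$,
and a subsequence converges as required.

\section{The second variation in Teichm\"uller space}\label{second}

Let $f$ be a weak conformal immersion and $V\in C^\infty(\Sigma,\R^n)$.
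For $h=f+tV$ the quantities in (\ref{beltrami}) are
\[
  a=2t\langle f_{\bar z},V_{\bar z}\rangle
  +t^2\langle V_{\bar z},V_{\bar z}\rangle,\qquad
  2b=e^{2u}+t\langle Df,DV\rangle+O(t^2).
\]
Since $\mu_h=a/(2b)+O(|a|^3)$, we get
$\mu_{f+tV}=t\mu_1+t^2\mu_2+O(t^3)$ in $L^\infty$, where
\begin{equation}\label{expand}
  \mu_1=2e^{-2u}\langle f_{\bar z},V_{\bar z}\rangle,\qquad
  \mu_2=e^{-2u}\big(\langle V_{\bar z},V_{\bar z}\rangle
  -\mu_1\langle Df,DV\rangle\big).
\end{equation}
The first two derivatives of $\tau(f+tV)$ at $t=0$ are therefore
\[
  \delta\tau_f(V)=D\Phi(0)\mu_1,\qquad
  \delta^2\tau_f(V)=2D\Phi(0)\mu_2+D^2\Phi(0)(\mu_1,\mu_1).
\]
Write $\lambda\cdot\xi=\Re\sum\bar\lambda_j\xi_j$ for the Euclidean
product on $\C^d$, and $q_\lambda=\sum\bar\lambda_jq_j$. Then
$\lambda\cdot D\Phi(0)\nu=\Re\int_\Sigma q_\lambda\nu$.

\begin{proposition}\label{index}
For every $\lambda\in\C^d\setminus\{0\}$ and every $N$, the
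quadratic form $\lambda\cdot\delta^2\tau_f$ is negative definite on
some $N$-dimensional subspace of $C^\infty(\Sigma,\R^n)$.
\end{proposition}

\begin{proof}
Choose a Lebesgue point of $Df$ at which $q_\lambda\ne0$, and a
holomorphic coordinate $z$ centered there with $q_\lambda=dz^2$.
Since $n\ge3$, there is a unit vector $\mathbf n$ orthogonal to the
image of $Df(0)$. For $\eta\in C_0^\infty(B_1)$ and small $\varrho$
put
\[
  V(z)=\varrho\,\eta(z/\varrho)\,\mathbf n .
\]
Then $DV$ is supported in $B_\varrho$ and bounded independently of
$\varrho$, and
$|\langle\partial_if,\partial_jV\rangle|\le C|Df-Df(0)|$. Thus
$\|\mu_1\|_\infty\le C$ and $\|\mu_1\|_{L^1}=o(\varrho^2)$. By
(\ref{hess}) and (\ref{expand}), all terms containing $\mu_1$
contribute $o(\varrho^2)$ to $\delta^2\tau_f(V)$. As $0$ is also a
Lebesgue point of $e^{-2u}$, we obtain
\begin{equation}\label{bump}
  \lim_{\varrho\to0}\frac{\lambda\cdot\delta^2\tau_f(V)}{\varrho^2}
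  =2e^{-2u(0)}\Re\int_{B_1}(\eta_{\bar z})^2\,dx
  =\frac{e^{-2u(0)}}2\int_{B_1}
  \big((\partial_1\eta)^2-(\partial_2\eta)^2\big)\,dx .
\end{equation}
The right hand side is negative for $\eta(x)=\chi(x_1,2x_2)$, where
$\chi\ne0$ is radial. It is then negative definite on the span of
$N$ rescaled translates of this function with disjoint supports. On
this span the quadratic forms in (\ref{bump}) converge, so they are
negative definite for small $\varrho$.
\end{proof}

\section{The exact penalty}\label{penalty}

\begin{proposition}\label{exact}
Let $f\in\I_K$ be conformal. There are $\delta>0$ and
$\Lambda<\infty$ such that
\begin{equation}\label{pen}
  \M(\xi)\le\W(h)+\Lambda|\tau(h)-\xi|
\end{equation}
for all $h\in\I_K$ with $\|Dh-Df\|_{L^1}<\delta$ and all
$\xi\in\C^d$ with $|\xi|<\delta$.
\end{proposition}

\begin{proof}
By Lemma \ref{smooth}, each $h\in\I_K$ is a $W^{2,2}$ limit of smooth
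elements of $\I_{2K}$. Both $\W$ and $\tau$ are continuous along such
a sequence. After doubling $K$, it is thus enough to prove
(\ref{pen}) for smooth $h$.

Apply Proposition \ref{index} with $N=2d+1$ to each unit vector
$\lambda$. The subspace found for $\lambda$ also works for nearby
vectors, so finitely many subspaces suffice. Let $E$ be their sum,
and let $|\cdot|$ be the $L^2$ norm on $E$. Then there is $c>0$ such
that each unit vector $\lambda$ has a subspace $E_\lambda\subseteq E$
of dimension $2d+1$ with
$\lambda\cdot\delta^2\tau_f(v)\le-2c|v|^2$ for $v\in E_\lambda$.

For small $r>0$, all $h\in\I_K$ and all $V\in E$ with $|V|\le r$, we
have $h+V\in\I_{2K}$. On this ball define
\[
  F_h(V)=\tau(h+V),\qquad G_h(V)=\W(h+V).
\]
By (\ref{integrand}), (\ref{beltrami}) and the bounds on the
derivatives of $\Phi$, these functions are bounded in $C^3$ by a
constant $C_0$ independent of $h\in\I_K$. If $Dh\to Df$ in $L^1$,
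then $F_h\to F_f$ pointwise by Lemma \ref{teich}(ii), hence in $C^2$
by the Arzel\`a--Ascoli theorem. We can therefore fix $r$ and
$\delta$ so small that, for all $h$ as in the statement,
\begin{equation}\label{concave}
  \lambda\cdot D^2F_h(V)(v,v)\le-c|v|^2\qquad
  \mbox{for }|V|\le r,\ |\lambda|=1,\ v\in E_\lambda .
\end{equation}
Next choose $L$ and $\Lambda$ with
\[
  Lr^2>C_0+1,\qquad \Lambda c>C_0+2L .
\]
Finally decrease $\delta$ so that $\Lambda|\tau(h)-\xi|\le1$ for all
admissible $h$ and $\xi$.

Let $h$ be smooth, and let $V_0$ minimize
\[
  J(V)=G_h(V)+L|V|^2+\Lambda|F_h(V)-\xi|
\]
over $|V|\le r$. Since $J(0)\le C_0+1<Lr^2$, the point $V_0$ is
interior. We claim that $F_h(V_0)=\xi$. If not, $J$ is smooth near
$V_0$. Let $\lambda$ be the unit vector in the direction of
$F_h(V_0)-\xi$. As $\dim E_\lambda>2d$, there is a unit vector
$v\in E_\lambda$ with $DF_h(V_0)v=0$. For this $v$, (\ref{concave})
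gives
\begin{align*}
  \frac{d^2}{dt^2}J(V_0+tv)\Big|_{t=0}
  &=D^2G_h(V_0)(v,v)+2L+\Lambda\,\lambda\cdot D^2F_h(V_0)(v,v)\\
  &\le C_0+2L-\Lambda c<0 ,
\end{align*}
which is impossible at a minimum. So $h+V_0$ is a smooth immersion
of class $\xi$, and
\[
  \M(\xi)\le\W(h+V_0)\le J(V_0)\le J(0)
  =\W(h)+\Lambda|\tau(h)-\xi| . \qedhere
\]
\end{proof}

\section{Decay of the second derivatives}\label{decay}

\begin{proposition}\label{morrey}
Let $f$ be a weak conformal immersion with $\W(f)\le\M(0)$. In any
holomorphic chart containing $\overline{B_2}$ there are
$0<\gamma<1$ and $C<\infty$ such that
\begin{equation}\label{dec}
  \int_{B_\varrho(x)}|D^2f|^2\le C\varrho^\gamma\qquad
  \mbox{for }x\in B_1,\ 0<\varrho\le1 .
\end{equation}
\end{proposition}

\begin{proof}
All balls below are centered at $x$, and constants are independent
of $x$ and $\varrho$. Put
\[
  \theta(\varrho)=\int_{B_\varrho}|D^2f|^2,\qquad
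  \varepsilon^2=\theta(\varrho)-\theta(\varrho/2).
\]
Note that $\varepsilon\to0$ uniformly in $x$ as $\varrho\to0$. By
Fubini's theorem there is $\sigma\in(\varrho/2,\varrho)$ such that,
on $\partial B_\sigma$, the trace of $Df$ lies in $W^{1,2}$, obeys
the pointwise bounds of a weak immersion, and satisfies
$\sigma\int_{\partial B_\sigma}|D^2f|^2\le4\varepsilon^2$. Let $l$ be
the first order Taylor polynomial of $f$ at a point of this circle.

Rescale domain and target by $1/\sigma$. Then the boundary values
and the normal derivative of $f-l$ have norm at most $C\varepsilon$
in $H^2(S^1)\times H^1(S^1)$. The trace map from $H^{5/2}$ of the
unit disc onto this space has a bounded right inverse
\cite[Chapter 1, Theorem 9.4]{LM}, and $H^{5/2}$ embeds into
$C^1\cap W^{2,2}$. Scaling back, we find $h$ on $B_\sigma$ with
\begin{equation}\label{comp}
  h-f\in W_0^{2,2}(B_\sigma),\qquad
  \|Dh-Dl\|_{L^\infty(B_\sigma)}+\|D^2h\|_{L^2(B_\sigma)}
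  \le C\varepsilon .
\end{equation}
Put $h=f$ outside $B_\sigma$. For $\varrho$ below some $\varrho_0>0$,
all these maps lie in one set $\I_K$, and
$\|Dh-Df\|_{L^1}\le C\varrho^2$. Since $\mu_h$ is supported in
$\overline{B_\sigma}$, Lemma \ref{teich}(ii) gives
$|\tau(h)|\le C\varrho^2$. Decreasing $\varrho_0$, we obtain from
Proposition \ref{exact}
\[
  \W(f)\le\M(0)\le\W(h)+C\varrho^2 .
\]
The contributions from outside $B_\sigma$ cancel, so
(\ref{laplace}), (\ref{integrand}) and (\ref{comp}) yield
\[
  \int_{B_\sigma}|\Delta f|^2
  \le C\int_{B_\sigma}|D^2h|^2+C\varrho^2
  \le C\varepsilon^2+C\varrho^2 .
\]
As $\|D^2w\|_{L^2}=\|\Delta w\|_{L^2}$ for $w\in W_0^{2,2}(B_\sigma)$,
it follows from (\ref{comp}) that
\[
  \theta(\varrho/2)\le
  C\big(\theta(\varrho)-\theta(\varrho/2)\big)+C\varrho^2 .
\]
Hence $\theta(\varrho/2)\le\frac C{C+1}\theta(\varrho)+\varrho^2$ for
$\varrho\le\varrho_0$, and iteration gives (\ref{dec}).
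\end{proof}

\section{The Euler--Lagrange equation}\label{euler}

The following theorem needs no bound on the energy.

\begin{theorem}\label{regular}
Every weak conformal immersion $f:\Sigma\to\R^n$ satisfies
$\W(f)\ge\M(0)$. If equality holds, then $f$ is smooth and solves
(\ref{EL}) with a smooth transverse traceless tensor $q$.
\end{theorem}

\begin{proof}
The inequality is (\ref{pen}) with $h=f$ and $\xi=0$. Assume
equality. For smooth $V$ and small $t$, (\ref{pen}) gives
$\W(f)\le\W(f+tV)+\Lambda|\tau(f+tV)|$. Letting $t\to0$ from both
sides, we get
\[
  |\delta\W_f(V)|\le\Lambda|\delta\tau_f(V)| .
\]
So $\delta\W_f$ vanishes on the kernel of $\delta\tau_f$, and
$\delta\W_f=\lambda\cdot\delta\tau_f$ for some $\lambda\in\C^d$. The
tensor $q=-\Re q_\lambda$ is smooth, transverse and traceless, since
$q_\lambda$ is holomorphic. Inserting $\mu_1$ from (\ref{expand}), we
find
\begin{equation}\label{weakEL}
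  \delta\W_f(V)=\Re\int_\Sigma q_\lambda\mu_1
  =-\frac12\int_\Sigma g^{ik}g^{jl}q_{kl}
  \langle\partial_if,\partial_jV\rangle\vol_g .
\end{equation}

Now take $V$ supported in a holomorphic chart and differentiate
(\ref{integrand}). Varying $D^2f$ contributes
$\frac12\int\langle H,\Delta V\rangle\,dx$. Varying $Df$ contributes
a term linear in $DV$ and quadratic in $D^2f$. Thus (\ref{weakEL})
says that, in the sense of distributions,
\begin{equation}\label{system}
  \Delta H=\operatorname{div}R,\qquad |R|\le C(1+|D^2f|^2).
\end{equation}
Here $\Delta$ is the Euclidean Laplacian acting on components, and
$R$ is a smooth function of $x$, $Df$ and $D^2f$.

We first show that $H\in L^s_{loc}$ for some $s>2$, by Hedberg's
argument \cite{He} for an inequality of Adams \cite{Ad}. Let $v=|R|$
on $B_1$ and $v=0$ elsewhere, and let $v^*$ be its maximal function.
By (\ref{dec}), $\int_{B_r(x)}v\le Cr^\gamma$ for all $x\in B_1$ and
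$r>0$. Summing over dyadic annuli inside and outside $B_r(x)$, and
then choosing $r=v^*(x)^{-1/(2-\gamma)}$, gives
\[
  I(x):=\int\frac{v(y)}{|x-y|}\,dy
  \le C\big(r\,v^*(x)+r^{\gamma-1}\big)
  \le C\,v^*(x)^{\frac{1-\gamma}{2-\gamma}} .
\]
Since $v^*$ is in weak $L^1$, we have $I\in L^s(B_1)$ for
$s<\frac{2-\gamma}{1-\gamma}$, and this bound exceeds $2$. By
(\ref{system}), $H$ differs on $B_1$ from a harmonic function by a
potential bounded by $CI$. So $H\in L^s_{loc}$ for some $s>2$.

The rest is a bootstrap between (\ref{laplace}) and (\ref{system}),
with all spaces local. If $H\in L^s$ and $s>2$, the
Calder\'on--Zygmund estimates give $D^2f\in L^s$, then
$R\in L^{s/2}$, then $H\in W^{1,s/2}$. For $s<4$, Sobolev's embedding
gives $H\in L^{s'}$ with $\frac12-\frac1{s'}=2(\frac12-\frac1s)$. For
$s=4$ it gives every finite exponent. After finitely many steps
$s>4$. Then $H$ and $Df$ are H\"older continuous, so
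$f\in C^{2,\alpha}$. If $f\in C^{k,\alpha}$ with $k\ge2$, then
$R\in C^{k-2,\alpha}$, and Schauder's estimates give
$H\in C^{k-1,\alpha}$ and $f\in C^{k+1,\alpha}$. Hence $f$ is smooth.

As $q$ is transverse and traceless, integration by parts turns the
right hand side of (\ref{weakEL}) into
$\frac12\int_\Sigma g^{ik}g^{jl}q_{kl}\langle A^0_{ij},V\rangle\vol_g$.
Comparison with (\ref{firstvar}) proves (\ref{EL}).
\end{proof}

\begin{corollary}\label{main}
If $\M(0)<8\pi$, then $\W$ attains its infimum over the smooth
conformal immersions $\Sigma\to\R^n$. Every minimizer solves
(\ref{EL}) with a smooth transverse traceless tensor $q$.
\end{corollary}

\begin{proof}
By Theorem \ref{regular}, the map given by Proposition \ref{limit}
has energy $\M(0)$ and is smooth. The same theorem gives (\ref{EL})
for every minimizer.
\end{proof}

\noindent{\bf Remark:} The other results of \cite[\S7]{KS} follow as
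well. Minimizing in a given Teichm\"uller class is the same problem,
with $\Sigma$ chosen to represent that class. Next, let smooth
$f_m\in\I_K$ converge weakly in $W^{2,2}$ to a weak conformal
immersion $f$, with $\tau(f_m)\to0$ and
$\W(f_m)\le\M(\tau(f_m))+o(1)$. Proposition \ref{exact}, applied at
any smooth conformal immersion $f_0$, gives
$\M(\xi)\le\W(f_0)+\Lambda|\xi|$ for small $\xi$. Hence
$\limsup\W(f_m)\le\M(0)$. The integral of (\ref{integrand}) is
weakly lower semicontinuous on $\I_K$, so $\W(f)\le\M(0)$ and
Theorem \ref{regular} applies to $f$.

\appendix
\bigskip\noindent{\LARGE\bf Appendix}

\section{Teichm\"uller coordinates}\label{appA}

\begin{proof}[Proof of Lemma \ref{teich}]
We recall the construction of Ahlfors and Bers, see
\cite[Chapters V, VI]{Ah} and \cite[Chapters 4, 6]{IT}. Lift $\mu$ to
the universal cover. If $p\ge2$, this is the unit disc $\mathbb D$,
and we extend $\mu$ by zero. Let $w$ be a quasiconformal
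homeomorphism of $\C$ with $w_{\bar z}=\mu w_z$, normalized as
below, and put $\omega=w_{\bar z}$.

Let $p=1$. Then $w$ conjugates the lattice translations to
translations, and we normalize it so that $w-z-m\bar z$ is periodic
for some constant $m$. This $m$ is the mean value of $\omega$. A
lattice with basis $1,\zeta$ goes to one of modulus
$(\zeta+m\bar\zeta)/(1+m)$, so $\Phi(\mu)=m$ is a global coordinate.
We have $w_z=1+T\omega$, where $T$ is the Fourier multiplier on
$\Sigma$ with $T\partial_{\bar z}=\partial_z$ and $T1=0$.

Let $p\ge2$ and $\Sigma=\mathbb D/\Gamma$. We take
\[
  w(z)=z+\frac1\pi\int_{\mathbb D}\frac{\omega(\zeta)}{z-\zeta},
  \qquad w_z=1+T\omega ,
\]
where $T$ is the Beurling transform. The Schwarzian
$Sw=w'''/w'-\frac32(w''/w')^2$ on $\{|z|>1\}\cup\{\infty\}$ lies in
the $d$-dimensional space of $\Gamma$-invariant holomorphic quadratic
differentials. Bers' theorem states that $\mu\mapsto Sw$ is a
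holomorphic submersion, which identifies Teichm\"uller space with an
open subset of this space. Choose finite points $z_1,\dots,z_d$ such
that evaluation at them is an isomorphism of this space onto $\C^d$,
and put $\Phi(\mu)=(Sw(z_j))_j$.

In both cases $\|T\|\le1$ on $L^2$, and $\omega=\mu(1+T\omega)$. In
particular $\omega=(1-\mu T)^{-1}\mu$ depends holomorphically on
$\mu$, with derivative the identity at $\mu=0$. For $p=1$ this proves
(i). For $p\ge2$ it gives
\[
  D\Phi_j(0)\nu=-\frac6\pi\int_{\mathbb D}
  \frac{\nu(\zeta)}{(\zeta-z_j)^4}=\int_\Sigma q_j\nu,\qquad
  q_j=-\frac6\pi\sum_{\phi\in\Gamma}
  \frac{\phi'(\zeta)^2\,d\zeta^2}{(\phi(\zeta)-z_j)^4}.
\]
The $q_j$ are linearly independent because $\Phi$ is a submersion.

For (ii) we take norms on $\Sigma$ if $p=1$ and on $\mathbb D$ if
$p\ge2$. In the second case
$\|\mu\|_{L^1(\mathbb D)}\le C\|\mu\|_{L^1(\Sigma)}$, since
$\sum_\Gamma|\phi'|^2$ is locally bounded. If $\|\mu\|_\infty\le k$,
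then $\|\omega\|_{L^2}\le\|\mu\|_{L^2}/(1-k)$, and so
\[
  \|\omega\|_{L^1}\le\|\mu\|_{L^1}+\|\mu\|_{L^2}\|\omega\|_{L^2}
  \le\frac{\|\mu\|_{L^1}}{1-k}.
\]
If $\tilde\mu\to\mu$ in $L^1$ with $\|\tilde\mu\|_\infty\le k$, then
by dominated convergence
\[
  \|\tilde\omega-\omega\|_{L^2}
  \le\frac1{1-k}\|(\tilde\mu-\mu)(1+T\omega)\|_{L^2}\to0 .
\]
For $p=1$ this is (ii). For $p\ge2$, the numbers $w'(z_j)-1$,
$w''(z_j)$ and $w'''(z_j)$ are integrals of $\omega$ against bounded
kernels. Moreover $|w'(z_j)|\ge c>0$, because the univalent functions
$z+O(1/z)$ on $\{|z|>1\}$ form a compact family. So (ii) follows from
the formula for $Sw$.
\end{proof}

\section{Smoothing}

The following argument is due to Schoen and Uhlenbeck \cite[\S4]{SU}.

\begin{lemma}\label{smooth}
Every $h\in\I_K$ is a limit in $W^{2,2}$ of smooth elements of
$\I_{2K}$.
\end{lemma}

\begin{proof}
Let $\tilde h$ be the mollification of $h$ at scale $\varepsilon$ in
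a chart. For fixed $\kappa\ge1$, Poincar\'e's inequality gives
\[
  \varepsilon^{-2}\int_{B_{\kappa\varepsilon}(x)}
  |Dh(y)-D\tilde h(x)|\,dy
  \le C_\kappa\|D^2h\|_{L^2(B_{\kappa\varepsilon}(x))}\to0 ,
\]
locally uniformly in $x$. As $Dh$ is bounded, the left hand side
tends to zero in every other chart too. Patch the mollifications
together with a fixed partition of unity. The resulting maps
$h_\varepsilon$ converge to $h$ in $W^{2,2}$. Since $\tilde h\to h$
uniformly, the derivatives of the partition contribute $o(1)$ to
$Dh_\varepsilon$. Hence the mean of $|Dh-Dh_\varepsilon(x)|$ over
$B_\varepsilon(x)$ tends to zero uniformly in $x$. So
$Dh_\varepsilon(x)$ is uniformly close to values $Dh(y)$, with $y$
near $x$, which obey the bounds defining $\I_K$. Thus
$h_\varepsilon\in\I_{2K}$ for small $\varepsilon$.
\end{proof}

\end{document}
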